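\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title[Double solitons for perturbed mKdV]
{Effective dynamics of double solitons for perturbed mKdV
via Darboux transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Holmer, Perelman and Zworski on the
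equation $\partial_t u=-\partial_x(\partial_x^2u+2u^3-bu)$ with
$b=b_0(hx,ht)$: up to the Ehrenfest time, a solution starting at a double
soliton stays within $Ch^2e^{Cht}$ of the double soliton moved by the effective
equations. Two Darboux transformations reduce the linearized equation to the Airy
equation with a drift, and the theorem then follows from Gronwall's inequality.
Neither a coercive Lyapunov functional nor modulation parameters are needed.
The estimate is obtained in every $H^k$, $k\geq2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

We revisit the interaction of two solitons for the modified KdV equation in a
slowly varying potential,
\begin{gather}
\label{E:pmKdV}
\begin{gathered}
\partial_tu=-\partial_x(\partial_x^2u+2u^3-b(x,t)u)\,,\\
b(x,t)=b_0(hx,ht)\,,\quad 0<h\ll1\,,\quad \partial^\alpha b_0\in L^\infty(\RR^2)
\ \text{ for all }\alpha\,.
\end{gathered}
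\end{gather}
Holmer, Perelman and Zworski \cite{HPZ} proved that the interaction is described,
for times of order $\log(1/h)/h$, by the restriction of the Hamiltonian to the
manifold of double solitons. Their result followed work on single solitons by
Fr\"ohlich-Gustafson-Jonsson-Sigal \cite{FGJS} and Holmer-Zworski \cite{HZ}.

The proof in \cite{HPZ} rests on the variational method of Maddocks-Sachs
\cite{MS}. One shows that double solitons are critical points of a functional
involving a higher conservation law. One then shows that its Hessian, an operator of
order four, is coercive under orthogonality conditions, uniformly in the positions
of the solitons. Le Coz-Wang \cite{LW} later gave a different analysis of this
Hessian. The orthogonality conditions are enforced by modulating the parameters,
and the modulated parameters must finally be compared with the effective ones.

The proof given here has none of these steps. We subtract from $u$ the double
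soliton which follows the effective equations exactly, and we transform the equation
for the difference into one where the usual Sobolev norms are almost conserved.

Let $q_2(x,a,c)$ be the double soliton with positions $a\in\RR^2$ and scales
$c\in\RR^2$, see \S\ref{S:dsm}. The effective equations are
\begin{gather}
\label{E:eom}
\begin{gathered}
\dot a_j=c_j^2-\sgn(c_j)\,\partial_{c_j}B\,,\qquad
\dot c_j=\sgn(c_j)\,\partial_{a_j}B\,,\\
B(a,c,t)=\frac12\int b(x,t)\,q_2(x,a,c)^2\,dx\,.
\end{gathered}
\end{gather}

\medskip
\noindent
{\bf Theorem.} {\em Fix $\delta_0>0$ and an integer $k\geq2$. There are positive
constants $C,\delta,\delta_2,h_0$, depending only on $\delta_0,b_0,k$, with the
following property. Let $0<h<h_0$ and let $u$ be the solution of \eqref{E:pmKdV} with
\[
u(x,0)=q_2(x,\bar a,\bar c)\,,\quad \bar a\in\RR^2\,,\quad
|\bar c_1\pm\bar c_2|>2\delta_0\,,\quad 2\delta_0<|\bar c_j|<(2\delta_0)^{-1}\,.
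\]
Let $(a(t),c(t))$ solve \eqref{E:eom} with initial value $(\bar a,\bar c)$, and let
$T_0(h)/h\in(0,\infty]$ be the first time at which $c(t)$ leaves
\[
\Omega=\{c\in\RR^2\,:\,|c_1\pm c_2|>\delta_0\,,\ \delta_0<|c_j|<\delta_0^{-1}\}\,.
\]
Then $T_0(h)>\delta_2$, and with $T(h)=\min(\delta\log(1/h),T_0(h))$,
\begin{equation}
\label{E:main}
\|u(\cdot,t)-q_2(\cdot,a(t),c(t))\|_{H^k}\leq Ch^2e^{Cht}\,,\qquad
0\leq t<T(h)/h\,.
\end{equation}}

\noindent
{\bf Remarks.}
{\bf 1.} The case $k=2$ is the main theorem of \cite{HPZ}. All signs of $c_1,c_2$
are treated together below.

\noindent
{\bf 2.} Linearized B\"acklund transformations were used to remove solitons from
a linearized flow by Mizumachi-Pego \cite{MP} and Benes-Hoffman-Wayne \cite{BHW}
for the Toda lattice. The work closest to our \S\ref{S:darboux} is that of Mizumachi
\cite{Mi}, who related the linearization of KdV at an $N$-soliton to the Airy equation in
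weighted spaces. Nonlinear versions for mKdV appear in \cite{AM,KT}, and our
operators $A_\pm$ occur, for a single soliton, in the factorization of the Hessian in
\cite{LW}. The algebraic identity \eqref{E:inter} is a form of the Moutard
transformation, see \cite{AN}. What we add is the observation that this reduction
survives the potential $b$, which is not small, with errors of size $h$ in unweighted
spaces, and that it makes modulation unnecessary.

\noindent
{\bf 3.} The identities of \S\ref{S:Ham}, the symplectic interpretation of
\eqref{E:eom}, and the idea of the correction term in \S\ref{S:correction} are due to
\cite{HZ,HPZ}. Controlling scale parameters by conserved quantities is also
standard, see for instance \cite{MMT}. We prove what we need of all this. The only
facts taken as known are that double solitons solve mKdV, and the classical local
existence theory.

\subsection{Double solitons for mKdV}
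\label{S:dsm}
For $c_1c_2\neq0$ and $c_1\neq\pm c_2$ put
\begin{gather*}
s_j=c_j(x-a_j)\,,\qquad \mu=c_2^2-c_1^2\,,\\
D=(c_1^2+c_2^2)\cosh s_1\cosh s_2-2c_1c_2(\sinh s_1\sinh s_2-1)\,.
\end{gather*}
The double soliton, and the single soliton which we will use with it, are
\begin{equation}
\label{E:q}
q=q_2(x,a,c)=\frac{\mu\,(c_1\cosh s_2+c_2\cosh s_1)}{D}\,,\qquad
q_1=c_1\sech s_1\,.
\end{equation}
When $a_j$ is replaced by $a_j+c_j^2t$, both solve \eqref{E:pmKdV} with $b=0$
(Hirota \cite{Hi}, Wadati \cite{Wa}). This is an identity between rational functions of $c_j$ and
$e^{s_j}$, so the signs of the $c_j$ play no role in it.

The parametrization agrees with that of \cite{HPZ}, where $q_2=\det M_1/\det M$.
Here $M_{ij}=(1+\gamma_i\gamma_j)/(c_i+c_j)$ with $\gamma_j=(-1)^{j-1}e^{-s_j}$, and
$M_1$ is $M$ bordered by the column $(\gamma_1,\gamma_2)$, the row $(1,1)$, and a zero.
Indeed, the two determinants are the numerator and the denominator in \eqref{E:q}, each
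multiplied by $e^{-s_1-s_2}/(c_1c_2(c_1+c_2)^2)$.

Exchanging the indices changes the sign of $q$ and preserves \eqref{E:eom}, while
$u\mapsto-u$ preserves \eqref{E:pmKdV}. So we assume that $\mu>0$, and then
$\mu>\delta_0^2$ for $t<T_0(h)/h$.

\subsection{Outline of the proof}
The difference $v=u-q(\cdot,a(t),c(t))$ has four components tangent to the manifold
of double solitons, and a symplectically orthogonal part.

In \S\ref{S:darboux} we remove the two solitons one after the other. This gives an
operator $R$ such that $Rv$ controls the orthogonal part. Up to $O(h)$, it
intertwines the linearized operator with $\partial_t+\partial_x^3-\partial_xb$, whose
flow changes Sobolev norms at the rate $O(h)$. The equation for $v$ has a forcing term of
size $h^2$. In \S\ref{S:correction} we find a correction $w$ of size $h^2$ which lowers it
to $h^3+h^2\la a_1-a_2\ra^{-2}$.

Of the tangential components, the two position errors are estimated directly. The
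two scale errors have to be of size $h^3$, and this is read off from the momentum and
the energy. All these quantities are added up in \S\ref{S:energy}, where they are
shown to satisfy one linear differential inequality.

\subsection{Notation}
We write $\la f,g\ra=\int fg\,dx$, $\la y\ra=(1+y^2)^{1/2}$ and
$\|f\|_\ell=\|f\|_{H^\ell}$. For a function of $x$, the notation $f=\OO(r)$ means that
$\|f\|_\ell\lesssim r$ for every $\ell$, and $f=\OO_\infty(r)$ means that
$\|\partial_x^\ell f\|_{L^\infty}\lesssim r$ for every $\ell$. Constants depend only on
$\delta_0$, $b_0$ and the number of derivatives. In particular they are uniform in
$a\in\RR^2$ and $c\in\Omega$. We put
\[
\lambda_j=|c_j|\,,\qquad \partial_{\lambda_j}=\sgn(c_j)\partial_{c_j}\,,\qquad
\partial_*=c_1^2\partial_{a_1}+c_2^2\partial_{a_2}\,,\qquad d=a_1-a_2\,,
\]
and we suppress the argument $t$ of $b$.

\section{Hamiltonian structure and conserved quantities}
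\label{S:Ham}

We need only the momentum and the energy, normalized as
\[
I_1(u)=\frac12\int u^2\,dx\,,\qquad I_3(u)=\frac12\int(u^4-u_x^2)\,dx\,.
\]
Their gradients are $I_1'(u)=u$ and $I_3'(u)=u_{xx}+2u^3$, and \eqref{E:pmKdV} reads
$u_t=-\partial_xI_3'(u)+(bu)_x$. Integration by parts gives
$\la I_n'(u),\partial_xI_3'(u)\ra=0$ for $n=1,3$, and
\begin{equation}
\label{E:balance}
\begin{aligned}
\la I_1'(u),(bu)_x\ra&=\frac12\int b_xu^2\,dx\,,\\
\la I_3'(u),(bu)_x\ra&=\frac32\int b_x(u^4-u_x^2)\,dx+\frac12\int b_{xxx}u^2\,dx\,.
\end{aligned}
\end{equation}
For Schwartz functions $u$ this also holds with $b=x$.

Our initial data are Schwartz functions. The classical energy method \cite{BS,Ka}
applies to \eqref{E:pmKdV}, since
\[
|\la\partial_x(bu-2u^3),u\ra_{H^\ell}|\lesssim(1+\|u\|_2^2)\|u\|_\ell^2\,,\qquad \ell\geq2\,.
\]
It gives a solution which is $C^1$ in time with values in every $H^\ell$, is unique in
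$C_tH^2$, and continues as long as $\|u\|_2$ stays bounded. This justifies the
computations below.

\section{Double soliton profile and properties}
\label{S:profile}

Let
\[
f=(c_1+c_2)\cosh\frac{s_1-s_2}2\,,\quad g=(c_2-c_1)\sinh\frac{s_1+s_2}2\,,\quad
G=2\arctan\frac gf\,.
\]
The addition formulas give $f^2+g^2=D$ and
\begin{equation}
\label{E:dG}
\begin{aligned}
D\,dG=2(f\,dg-g\,df)&=\mu(\cosh s_2\,ds_1+\cosh s_1\,ds_2)\\
&\quad+2(\sinh s_1+\sinh s_2)(c_1\,dc_2-c_2\,dc_1)\,.
\end{aligned}
\end{equation}
Thus $G_x=q$. We define
\[
\phi_j=-\partial_{a_j}G\,,\qquad\psi_j=\partial_{\lambda_j}G\,,
\]
so that $\partial_{a_j}q=-\partial_x\phi_j$ and $\partial_{\lambda_j}q=\partial_x\psi_j$.
We also put
\[
\Delta=\frac D{\cosh s_1\cosh s_2}
=c_1^2+c_2^2-2c_1c_2(\tanh s_1\tanh s_2-\sech s_1\sech s_2)\,.
\]
The last bracket lies in $[-1,1]$, so $\Delta\geq(\lambda_1-\lambda_2)^2>\delta_0^2$.
From \eqref{E:dG} we read off
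\begin{gather}
\label{E:phi}
q=\phi_1+\phi_2\,,\qquad \phi_j=\frac{\mu c_j\sech s_j}{\Delta}\,,\\
\label{E:psi}
\lambda_j\psi_j=(x-a_j)\phi_j+(-1)^j\zeta\,,\qquad
\zeta=\frac2\mu\,(c_2\phi_1\tanh s_2+c_1\phi_2\tanh s_1)\,.
\end{gather}
The uniform bounds which follow from these formulas are summarized as follows.

\begin{definition}
Let $\BB$ be the class of functions $\chi=X(s_1,s_2,c)$ such that $X$ is bounded with
all its derivatives on $\RR^2\times\Omega$, and such that for $j=1,2$ the function
$\partial_{s_j}X$ and all its derivatives are $O(\la s_j\ra^{-\infty})$.
We say that $\chi$ is \emph{localized at $a_j$} if $X$ and all its derivatives are
$O(\la s_j\ra^{-\infty})$. Sums of such functions, $j=1,2$, are called \emph{localized}.
\end{definition}

The class $\BB$ is an algebra which is closed under $\partial_x$ and contains
$\tanh s_j$, $\sech s_j$, $s_j\sech s_j$ and $1/\Delta$. Hence $\phi_j\in\BB$ is
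localized at $a_j$, and $q,\psi_j\in\BB$ are localized.

Since $q$ solves the unperturbed equation, $\partial_*G+G_{xxx}+2G_x^3=0$. Together with
\eqref{E:phi} this says that
\begin{equation}
\label{E:grad}
I_n'(q)=\lambda_1^{n-1}\phi_1+\lambda_2^{n-1}\phi_2\,,\qquad n=1,3\,.
\end{equation}
Differentiating the same equation in $a_j$ and in $\lambda_j$ gives
\begin{equation}
\label{E:adj}
(\partial_*+\partial_x^3+6q^2\partial_x)\phi_j=0\,,\qquad
(\partial_*+\partial_x^3+6q^2\partial_x)\psi_j=2\lambda_j\phi_j\,.
\end{equation}

\begin{lemma}[identities for $q$]
We have $q^2=\partial_x^2\log D$, and
\begin{gather}
\label{E:strip}
q^2+\partial_x^2\log|\phi_2|=q_1^2\,,\qquad q_1^2+\partial_x^2\log|q_1|=0\,,\\
\label{E:link}
\phi_2^2\,\partial_x(\phi_1/\phi_2)=-\partial_x(\phi_2q_1)\,.
\end{gather}
\end{lemma}

\begin{proof}
From $D=f^2+g^2$ and $q=2(fg_x-gf_x)/D$ we get
\[
\partial_x^2\log D-q^2=\frac2D\big((ff_{xx}-f_x^2)+(gg_{xx}-g_x^2)\big)
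=\frac2D\Big(\frac{\mu^2}4-\frac{\mu^2}4\Big)=0\,.
\]
Since $\phi_2=\mu c_2\cosh s_1/D$ and $\partial_x^2\log\cosh s_1=q_1^2$, we obtain
\eqref{E:strip}. Finally,
\[
D_x=\mu(c_2\cosh s_1\sinh s_2-c_1\sinh s_1\cosh s_2)\,,
\]
and so both sides of \eqref{E:link} equal $\mu c_1c_2D_x/D^2$.
\end{proof}

\begin{lemma}[the symplectic form]
\label{L:sympl}
For $i,j\in\{1,2\}$,
\[
\la\phi_j,\partial_{\lambda_i}q\ra=\la\psi_j,\partial_{a_i}q\ra=\delta_{ij}\,,\qquad
\la\phi_j,\partial_{a_i}q\ra=\la\psi_j,\partial_{\lambda_i}q\ra=0\,.
\]
\end{lemma}

\begin{proof}
As $x\to\pm\infty$, the function $\log D$ differs from
$\pm\sum_j\lambda_j(x-a_j)+\log((\lambda_1-\lambda_2)^2/4)$ by an exponentially small
term, and so does its derivative. Hence $q^2=\partial_x^2\log D$ gives
\begin{equation}
\label{E:moments}
I_1(q)=\lambda_1+\lambda_2\,,\qquad \frac12\int xq^2\,dx=\lambda_1a_1+\lambda_2a_2\,.
\end{equation}
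Apply $\partial_*$ to the second identity. Since $\partial_*q=-\partial_xI_3'(q)$, the
left side becomes $\la I_3'(q),(xq)_x\ra$, which is $3I_3(q)$ by \eqref{E:balance}.
Thus $I_n(q)=(\lambda_1^n+\lambda_2^n)/n$ for $n=1,3$. We take differentials in
$(a,\lambda)$ and use \eqref{E:grad}:
\[
\sum_j\lambda_j^{n-1}\la\phi_j,dq\ra=\sum_j\lambda_j^{n-1}d\lambda_j\,,\qquad n=1,3\,.
\]
As $\lambda_1\neq\lambda_2$, this means that $\la\phi_j,dq\ra=d\lambda_j$. Integration by
parts then gives
$\la\psi_j,\partial_{a_i}q\ra=\la\phi_i,\partial_{\lambda_j}q\ra=\delta_{ij}$ and
$\la\psi_j,\partial_{\lambda_j}q\ra=0$. Lastly, \eqref{E:psi} shows that
$xq=\sum_j(\lambda_j\psi_j+a_j\phi_j)$. Applying $\partial_{\lambda_i}$ to the second
identity in \eqref{E:moments}, we find
$\sum_j\lambda_j\la\psi_j,\partial_{\lambda_i}q\ra=0$, so the term with $j\neq i$
vanishes too.
\end{proof}

Consequently
\begin{equation}
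\label{E:Pi}
\Pi v=v+\sum_j\big(\la\psi_j,v\ra\,\partial_x\phi_j-\la\phi_j,v\ra\,\partial_x\psi_j\big)
\end{equation}
is a projection. Its kernel is the tangent space
$\spn\{\partial_x\phi_j,\partial_x\psi_j\}$, and its range consists of the functions
orthogonal to all $\phi_j$ and $\psi_j$.

\section{Estimates on the parameters}
\label{S:parameters}

From now on $(a,c)$ is the solution of \eqref{E:eom}, and $0\leq t<T_0(h)/h$.
Since $\partial_{a_j}B=\la\phi_j,(bq)_x\ra$ and
$\partial_{\lambda_j}B=-\la\psi_j,(bq)_x\ra$, the equations \eqref{E:eom} can be written as
\begin{equation}
\label{E:eom2}
\dot a_j-c_j^2=\la\psi_j,(bq)_x\ra\,,\qquad\dot\lambda_j=\la\phi_j,(bq)_x\ra\,.
\end{equation}
In view of \eqref{E:Pi}, the error made by inserting $q$ into \eqref{E:pmKdV} is
therefore
\begin{equation}
\label{E:F}
F:=q_t+\partial_xI_3'(q)-(bq)_x=-\Pi\,\partial_x(bq)\,.
\end{equation}

\begin{lemma}
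\label{L:param}
We have $\dot c_j=O(h)$ and $\dot a_j=c_j^2-b(a_j)+O(h)$. The function
$\kappa(t)=h+\la d(t)\ra^{-2}$ satisfies
\begin{equation}
\label{E:kappa}
\int_0^t\kappa(t')\,dt'\lesssim1+ht\,.
\end{equation}
For $\chi\in\BB$,
\begin{equation}
\label{E:freeze}
(\partial_t-b\partial_x-\partial_*)\chi=\OO_\infty(h)\,,
\end{equation}
and the right side is $\OO(h)$ if $\chi$ is localized.
\end{lemma}

\begin{proof}
Since $\phi_j$ is localized at $a_j$, we have
$(bq)_x=-\sum_jb(a_j)\partial_{a_j}q+\OO(h)$. The first two claims now follow from
\eqref{E:eom2} and Lemma \ref{L:sympl}. They imply $\dot d=-\mu+O(h\la d\ra)$. Hence
$\mu\la d\ra^{-2}\leq-\partial_t\arctan d+Ch$, and integration gives \eqref{E:kappa}.
For $\chi=X(s_1,s_2,c)$ the left side of \eqref{E:freeze} equals
\[
\dot c\cdot\partial_cX+\sum_j\big(\dot c_j(x-a_j)-c_j(\dot a_j-c_j^2+b(x))\big)\,
\partial_{s_j}X\,.
\]
The coefficient of $\partial_{s_j}X$ is $O(h\la x-a_j\ra)$, together with its
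$x$-derivatives, so the sum is $\OO(h)$. The first term is $\OO_\infty(h)$, and it is
$\OO(h)$ if $\chi$ is localized.
\end{proof}

We denote the linearization of \eqref{E:pmKdV} at a function $p$ by
\[
\LL_pv=v_t+\partial_x(v_{xx}+6p^2v-bv)\,,
\]
and we put $\LL^\dagger=\partial_t+\partial_x^3+(6q^2-b)\partial_x$. Then
\begin{equation}
\label{E:dual}
\LL_q\partial_x=\partial_x\LL^\dagger\,,\qquad
\frac d{dt}\la\chi,v\ra=\la\chi,\LL_qv\ra+\la\LL^\dagger\chi,v\ra\,.
\end{equation}
By \eqref{E:adj} and \eqref{E:freeze},
\begin{equation}
\label{E:adjb}
\LL^\dagger\phi_j=\OO(h)\,,\qquad\LL^\dagger\psi_j=2\lambda_j\phi_j+\OO(h)\,.
\end{equation}
Apply $\LL_q$ to \eqref{E:Pi} and use \eqref{E:dual} and \eqref{E:adjb}. The two terms
$\pm2\lambda_j\la\phi_j,v\ra\partial_x\phi_j$ cancel, and we are left with
\begin{equation}
\label{E:commPi}
\LL_q\Pi v-\Pi\LL_qv=\OO(h\|v\|_0)\,.
\end{equation}

\section{Reduction to the Airy equation}
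\label{S:darboux}

In this section $\ell\geq0$ is an integer. Whenever $\LL_p$ is applied to a function, that
function is assumed to be $C^1$ in time with values in every Sobolev space.

\begin{proposition}
\label{P:R}
There are linear operators $R=R(t)$, depending smoothly on $t$, such that $R=R\,\Pi$ and
\begin{align}
\label{E:R1}
\|(R-1)v\|_{\ell+1}&\lesssim\|v\|_\ell\,,\\
\label{E:R2}
\|\Pi v\|_\ell&\lesssim\|Rv\|_\ell\,,\\
\label{E:R3}
\|\LL_0Rv-R\LL_qv\|_\ell&\lesssim h\|v\|_\ell\,.
\end{align}
\end{proposition}

We remove one soliton at a time. The two steps are labelled by $j=2$ and $j=1$, and use
\[
(\varphi,p,\tilde p)=(\phi_2,q,q_1)\quad\text{for }j=2\,,\qquad
(\varphi,p,\tilde p)=(q_1,q_1,0)\quad\text{for }j=1\,.
\]
In both cases $|\varphi|$ is comparable to $e^{-\lambda_j|x-a_j|}$, and
$m=\varphi_x/\varphi$ belongs to $\BB$. Moreover,
\begin{equation}
\label{E:step}
\tilde p^2=p^2+m_x\,,\qquad(\partial_*+\partial_x^3+6p^2\partial_x)\varphi=0\,.
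\end{equation}
The first identity is \eqref{E:strip}. The second is \eqref{E:adj} for $j=2$, and it is
the mKdV equation for $q_1$ when $j=1$. Put
\[
A_+=\partial_x+m=\varphi^{-1}\partial_x\,\varphi\,,\qquad
A_-=\partial_x-m=\varphi\,\partial_x\,\varphi^{-1}=-A_+^*\,,
\]
and let $Q$ be the $L^2$-orthogonal projection onto $\varphi^\perp$.

\begin{lemma}[removing one soliton]
\label{L:step}
The operator $A_+:H^{\ell+1}\to H^\ell\cap\varphi^\perp$ has a uniformly bounded inverse,
and $R_j=A_-A_+^{-1}Q$ has the following properties.
\begin{enumerate}
\item[(a)] $\|(R_j-1)v\|_{\ell+1}\lesssim\|v\|_\ell$.
\item[(b)] If $v\perp\varphi$, then
$\dist_{H^\ell}(v,\RR\varphi_x)\lesssim\|R_jv\|_\ell$.
\item[(c)] If $v\perp\varphi$ at all times, then
$\|\LL_{\tilde p}R_jv-R_j\LL_pv\|_\ell\lesssim h\|v\|_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The range of $A_+$ is orthogonal to $\varphi$, and $A_+$ is injective because
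$1/\varphi\notin L^2$. For $v\perp\varphi$, a solution of $A_+\xi=v$ is
\[
\xi(x)=\int_{-\infty}^x\frac{\varphi(y)}{\varphi(x)}\,v(y)\,dy
=-\int_x^\infty\frac{\varphi(y)}{\varphi(x)}\,v(y)\,dy\,.
\]
Use the first integral for $x\leq a_j$ and the second for $x\geq a_j$. The kernel is then
$O(e^{-\lambda_j|x-y|})$, so $\|\xi\|_0\lesssim\|v\|_0$ by Young's inequality. The
equation $\xi_x=v-m\xi$ improves this to $\|\xi\|_{\ell+1}\lesssim\|v\|_\ell$. The operator
$A_+^{-1}Q=(A_+^*A_+)^{-1}A_+^*$ depends smoothly on $t$. Part (a) follows from
\[
R_j-1=-2mA_+^{-1}Q-(1-Q)\,.
\]

For (b), write $v=A_+\xi$, so that $A_-\xi=R_jv$. Then, for some $r\in\RR$,
\[
\xi=r\varphi+\tilde\xi\,,\qquad
\tilde\xi(x)=\int_{a_j}^x\frac{\varphi(x)}{\varphi(y)}\,(R_jv)(y)\,dy\,.
\]
This kernel is also $O(e^{-\lambda_j|x-y|})$, so
$\|\tilde\xi\|_{\ell+1}\lesssim\|R_jv\|_\ell$ as before. Since
$v=2r\varphi_x+A_+\tilde\xi$, we obtain (b).

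For (c), let $Z=3p^2+3\tilde p^2-b$. By \eqref{E:step}, $6p^2-b=Z-3m_x$ and
$6\tilde p^2-b=Z+3m_x$. With
\[
\MM=\partial_t+\partial_x^3+Z\partial_x-3mm_x\,,\qquad
e=m_t+\partial_x(m_{xx}+m^3+Zm)\,,
\]
we have the operator identities
\begin{equation}
\label{E:inter}
\LL_pA_+=A_+\MM+e\,,\qquad\LL_{\tilde p}A_-=A_-\MM-e\,.
\end{equation}
Indeed, both $\LL_pA_+$ and $A_+\MM$ equal
\[
A_+\partial_t+\partial_x^4+m\partial_x^3+Z\partial_x^2+(Z_x+Zm-3mm_x)\partial_x-3(mm_x)_x
\]
plus a function. This function is $m_t+m_{xxx}+(Zm)_x$ for the former and $-3m^2m_x$ for the
latter. The second identity in \eqref{E:inter} is the first with $m$ replaced by $-m$.

Dividing the second equation of \eqref{E:step} by $\varphi$ and differentiating in $x$, we
get $\partial_*m+\partial_x(m_{xx}+m^3+(Z+b)m)=0$. Hence, by \eqref{E:freeze},
\[
e=(\partial_t-b\partial_x-\partial_*)m-b_xm=\OO_\infty(h)\,.
\]
Now let $v=A_+\xi$. Since $R_jA_+=A_-$, the identities \eqref{E:inter} give
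\[
\LL_{\tilde p}R_jv-R_j\LL_pv=-(1+R_j)(e\xi)\,,
\]
and (c) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:R}]
Put $R=R_1R_2\Pi$. Then \eqref{E:R1} follows from (a) and \eqref{E:Pi}.

The two steps are tied together by \eqref{E:link}. In terms of the operators $A_\pm$ of
step $j=2$, it says that $A_-\phi_1=-A_+q_1$. This has two consequences. First, if
$v=A_+\xi$ then
\[
\la R_2v,q_1\ra=-\la\xi,A_+q_1\ra=\la\xi,A_-\phi_1\ra=-\la v,\phi_1\ra\,.
\]
So $R_2\Pi v\perp q_1$ for every $v$. We may therefore apply (c) to $\Pi v$ with $j=2$
and to $R_2\Pi v$ with $j=1$. Together with \eqref{E:commPi} this proves \eqref{E:R3}.

Second, $A_+(\phi_1-q_1)=2\partial_x\phi_1$ and $A_-(\phi_1-q_1)=-2\partial_xq_1$. Thus
$\partial_x\phi_1\perp\phi_2$ and $R_2\partial_x\phi_1=-\partial_xq_1$. By (b) with $j=1$,
there is $r_1\in\RR$ such that
\[
\|R_2(\Pi v+r_1\partial_x\phi_1)\|_\ell=\|R_2\Pi v-r_1\partial_xq_1\|_\ell
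\lesssim\|Rv\|_\ell\,.
\]
By (b) with $j=2$, there is $r_2\in\RR$ such that
$\|\Pi v+r_1\partial_x\phi_1+r_2\partial_x\phi_2\|_\ell\lesssim\|Rv\|_\ell$.
Applying $\Pi$, which annihilates $\partial_x\phi_1$ and $\partial_x\phi_2$, we obtain
\eqref{E:R2}.
\end{proof}

\section{Correction term}
\label{S:correction}

\begin{lemma}
\label{L:w}
There is a function $w=\OO(h^2)$, smooth in $t$, such that
\[
\Pi\big(\LL_qw-\partial_x(bq)\big)=\OO(h^2\kappa)\,.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: separation of the solitons.}
Let $i=3-j$ and $\epsilon_j=\sgn(c_i(a_j-a_i))$, with $\epsilon_j=1$ if $d=0$.
If $\chi$ and its $x$-derivatives are $O(\la x-a_j\ra^{-\infty})$, then
\begin{equation}
\label{E:sep}
\chi\sech s_i=\OO(\la d\ra^{-3})\,,\qquad\chi\,(\tanh s_i-\epsilon_j)=\OO(\la d\ra^{-3})\,.
\end{equation}
Indeed, the second factors are exponentially small in $|d|$ where $|x-a_j|\leq|d|/2$, and
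elsewhere we use the decay of $\chi$.

Define $\theta$ by $\mu\sinh\theta=2c_1c_2$, so that $\mu\cosh\theta=c_1^2+c_2^2$. Put
\[
\nu_j=\tanh(c_i(a_j-a_i))\,,\quad\hat a_j=a_j+\theta\nu_j/c_j\,,\quad
y_j=c_j(x-\hat a_j)\,,\quad\eta_j=c_j\sech y_j\,.
\]
Then $\hat a_j-a_j=O(1)$, and by Lemma \ref{L:param},
\begin{equation}
\label{E:hata}
\partial_t\hat a_j=c_j^2-b(\hat a_j)+O(\kappa)\,.
\end{equation}
Replacing $(\tanh s_i,\sech s_i)$ by $(\epsilon_j,0)$ turns $\Delta$ into
$\mu\cosh(s_j-\epsilon_j\theta)\sech s_j$, which is again bounded below. By \eqref{E:phi}
it turns $\phi_j$ into $c_j\sech(s_j-\epsilon_j\theta)$. So \eqref{E:sep} and the bound
$\nu_j-\epsilon_j=O(\la d\ra^{-3})$ give
\begin{equation}
\label{E:asymp}
(x-\hat a_j)^n(\phi_j-\eta_j)=\OO(\la d\ra^{-3})\,,\qquad n=0,2\,.
\end{equation}

\emph{Step 2: the forcing term.}
Write $\equiv$ for equality modulo $\spn\{\phi_1,\phi_2,\psi_1,\psi_2\}$, a space
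annihilated by $\Pi\partial_x$. By \eqref{E:psi} and \eqref{E:sep},
\[
(x-\hat a_j)\phi_j\equiv(-1)^{j+1}\zeta\,,\qquad\zeta\equiv\OO(\la d\ra^{-3})\,.
\]
In $bq=\sum_jb\phi_j$ we expand $b$ at $\hat a_j$ in the $j$-th term. This gives
\[
bq\equiv\big(b_x(\hat a_1)-b_x(\hat a_2)\big)\zeta
+\frac12\sum_jb_{xx}(\hat a_j)(x-\hat a_j)^2\phi_j+\OO(h^3)\,.
\]
The coefficient of $\zeta$ is $O(h^2\la d\ra)$. Using \eqref{E:asymp}, we conclude that
\begin{equation}
\label{E:force}
\Pi\,\partial_x(bq)=\Pi\,\partial_x\sum_j\frac12b_{xx}(\hat a_j)(x-\hat a_j)^2\eta_j
+\OO(h^2\kappa)\,.
\end{equation}

\emph{Step 3: the correction.}
The operator $\partial_y^2+6\sech^2y-1$ is self-adjoint and Fredholm on $L^2(\RR)$.
Its kernel is spanned by the odd function $\partial_y\sech y$, since $L^2$ eigenvalues
are simple in one dimension. Hence there is $\rho\in H^2$ with
\[
\rho''+6\rho\sech^2y-\rho=y^2\sech y\,.
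\]
Writing $\rho=(1-\partial_y^2)^{-1}(6\rho\sech^2y-y^2\sech y)$ shows first that $\rho$
lies in every $H^\ell$, and then that it is a Schwartz function. Set
\[
w=w_1+w_2\,,\qquad w_j=\frac{b_{xx}(\hat a_j)}{2c_j^3}\,\rho(y_j)\,.
\]
The time derivative of the coefficient of $\rho$ is $O(h^3)$, and $\dot c_j=O(h)$.
So \eqref{E:hata} gives
\[
\partial_tw_j-\partial_x(bw_j)=-c_j^2\partial_xw_j+\OO(h^2\kappa)\,.
\]
By \eqref{E:sep} and \eqref{E:asymp},
\[
(q^2-\eta_j^2)w_j=(q+\eta_j)(\phi_j-\eta_j+\phi_i)w_j=\OO(h^2\kappa)\,.
\]
Therefore, up to $\OO(h^2\kappa)$, the function $\LL_qw_j$ equals
\[
\partial_x(\partial_x^2+6\eta_j^2-c_j^2)w_j
=\partial_x\Big(\frac12b_{xx}(\hat a_j)(x-\hat a_j)^2\eta_j\Big)\,.
\]
Comparison with \eqref{E:force} finishes the proof.
\end{proof}

\section{Energy estimate}
\label{S:energy}

Let $v=u-q$. By \eqref{E:F},
\begin{equation}
\label{E:v}
\LL_qv=-F-N_x\,,\qquad N=6qv^2+2v^3\,,
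\end{equation}
and $F$ is orthogonal to all $\phi_j$ and $\psi_j$. We put
\[
z=R(v-w)\,,\quad\alpha_j=\la\psi_j,v\ra\,,\quad\beta_j=\la\phi_j,v\ra\,,\quad
J_n=I_n(u)-I_n(q)\,,
\]
where $j=1,2$ and $n=1,3$, and we define
\[
\EE=\|z\|_k^2+|\alpha|^2+h^{-2}|J|^2+h^4\,.
\]

\begin{lemma}
\label{L:energy}
If $h$ is small enough, then at every time $t<T_0(h)/h$ at which $\|v\|_k\leq h$ we have
\[
\|v\|_k^2\lesssim\EE\,,\qquad|\dot\EE|\lesssim\kappa\,\EE\,.
\]
\end{lemma}

\begin{proof}
By \eqref{E:grad}, $J_n=\sum_j\lambda_j^{n-1}\beta_j+O(\|v\|_k^2)$. Since
$\mu>\delta_0^2$, it follows that $|\beta|\lesssim|J|+h\|v\|_k$. By \eqref{E:Pi} and
\eqref{E:R2},
\[
\|v\|_k\lesssim\|z\|_k+\|w\|_k+|\alpha|+|\beta|\lesssim\EE^{1/2}+h\|v\|_k\,.
\]
For small $h$ we absorb the last term and obtain
\begin{equation}
\label{E:equiv}
\|v\|_k\lesssim\EE^{1/2}\,,\qquad|\beta|\lesssim h\,\EE^{1/2}\,.
\end{equation}
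We now differentiate the terms of $\EE$ in turn.

\emph{Positions.} From \eqref{E:dual}, \eqref{E:adjb} and \eqref{E:v},
\[
\dot\alpha_j=\la\partial_x\psi_j,N\ra+2\lambda_j\beta_j+O(h\|v\|_k)=O(h\,\EE^{1/2})\,.
\]
Hence $|\partial_t|\alpha|^2|\lesssim h\,\EE$.

\emph{Scales.} By \eqref{E:grad}, $\la I_n'(q),F\ra=0$. Therefore
\[
\dot J_n=\la I_n'(u),(bu)_x\ra-\la I_n'(q),(bq)_x\ra\,.
\]
We insert $u=q+v$ into \eqref{E:balance}, and integrate by parts in the term
$b_xq_xv_x$:
\[
\dot J_n=n\la b_xI_n'(q),v\ra+O(h^2\|v\|_k+h\|v\|_k^2)\,.
\]
Since $b_x\phi_j=b_x(a_j)\phi_j+\OO(h^2)$, we get from \eqref{E:grad} and \eqref{E:equiv}
\[
|\dot J|\lesssim h|\beta|+h^2\|v\|_k\lesssim h^2\EE^{1/2}\,.
\]
Hence $|\partial_t(h^{-2}|J|^2)|\lesssim h\,\EE$.

\emph{The orthogonal part.} By \eqref{E:F}, \eqref{E:v} and $R=R\,\Pi$,
\[
R\LL_q(v-w)=-RN_x-R\,\Pi\big(\LL_qw-\partial_x(bq)\big)\,.
\]
So \eqref{E:R3} and Lemma \ref{L:w} show that
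\[
z_t+z_{xxx}-(bz)_x=-RN_x+r\,,\qquad
\|r\|_k\lesssim h\|v-w\|_k+h^2\kappa\lesssim\kappa\,\EE^{1/2}\,.
\]
We pair this equation with $z$ in $H^k$. The term $z_{xxx}$ contributes nothing. After an
integration by parts, all the contributions of $(bz)_x$ contain a derivative of $b$, so
they are $O(h\|z\|_k^2)$. It remains to estimate
\[
\la z,RN_x\ra_{H^k}=\la z,(R-1)N_x\ra_{H^k}+\la z-v,N_x\ra_{H^k}+\la v,N_x\ra_{H^k}\,.
\]
We have $\|N\|_k\lesssim\|v\|_k^2$. By \eqref{E:R1},
\[
\|(R-1)N_x\|_k\lesssim\|v\|_k^2\,,\qquad
\|z-v\|_{k+1}=\|(R-1)v-Rw\|_{k+1}\lesssim\EE^{1/2}\,.
\]
So the first two terms are $O(\EE^{1/2}\|v\|_k^2)$. For the third, Leibniz's rule and
$k\geq2$ show that $\partial_x^{k+1}N$ differs from $(12qv+6v^2)\partial_x^{k+1}v$ by a
function of $L^2$ norm $O(\|v\|_k^2)$. Moreover,
\[
\int(12qv+6v^2)\,\partial_x^kv\,\partial_x^{k+1}v\,dx
=-\int(6qv+3v^2)_x(\partial_x^kv)^2\,dx=O(\|v\|_k^3)\,.
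\]
As $\|v\|_k^2\lesssim h\,\EE^{1/2}$, all three terms are $O(h\,\EE)$. Hence
$|\partial_t\|z\|_k^2|\lesssim\kappa\,\EE$, and the proof is complete.
\end{proof}

\section{Proof of the main theorem}
\label{S:proof}

The distance from $\bar c$ to the boundary of $\Omega$ is bounded below in terms of
$\delta_0$, and $\dot c=O(h)$ by Lemma \ref{L:param}. This gives $T_0(h)>\delta_2$.

Let $[0,t_1)$ be the largest subinterval of $[0,T(h)/h)$ on which $u$ exists and
$\|v\|_k\leq h$. Since $v(0)=0$ and $w=\OO(h^2)$, we have $t_1>0$ and
$\EE(0)\lesssim h^4$. By Lemma \ref{L:energy}, Gronwall's inequality and \eqref{E:kappa},
\[
\|v(t)\|_k\leq Ch^2e^{Cht}\,,\qquad0\leq t<t_1\,,
\]
where $C$ does not depend on $\delta$. Take $\delta=1/(2C)$. The right side is then at most
$Ch^{3/2}$, which is less than $h/2$ for small $h$. If $t_1$ were less than $T(h)/h$, the
solution and the bound $\|v\|_k\leq h$ would continue past $t_1$. Hence $t_1=T(h)/h$, and
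\eqref{E:main} is proved. \qed

\begin{thebibliography}{00}

\bibitem{AM} M.A. Alejo and C. Mu\~noz, \emph{Dynamics of complex-valued modified KdV
solitons with applications to the stability of breathers}, Anal. PDE {\bf 8} (2015),
629--674.

\bibitem{AN} C. Athorne and J.J.C. Nimmo, \emph{On the Moutard transformation for
integrable partial differential equations}, Inverse Problems {\bf 7} (1991), 809--826.

\bibitem{BHW} G.N. Benes, A. Hoffman, and C.E. Wayne, \emph{Asymptotic stability of the
Toda $m$-soliton}, J. Math. Anal. Appl. {\bf 386} (2012), 445--460.

\bibitem{BS} J.L. Bona and R. Smith, \emph{The initial-value problem for the Korteweg-de
Vries equation}, Philos. Trans. Roy. Soc. London Ser. A {\bf 278} (1975), 555--601.

\bibitem{FGJS} J. Fr\"ohlich, S. Gustafson, B.L.G. Jonsson, and I.M. Sigal,
\emph{Solitary wave dynamics in an external potential}, Comm. Math. Phys. {\bf 250}
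(2004), 613--642.

\bibitem{Hi} R. Hirota, \emph{Exact solution of the modified Korteweg-de Vries equation
for multiple collisions of solitons}, J. Phys. Soc. Japan {\bf 33} (1972), 1456--1458.

\bibitem{HPZ} J. Holmer, G. Perelman, and M. Zworski, \emph{Effective dynamics of double
solitons for perturbed mKdV}, Comm. Math. Phys. {\bf 305} (2011), 363--425;
{\tt arXiv:0912.5122}.

\bibitem{HZ} J. Holmer and M. Zworski, \emph{Soliton interaction with slowly varying
potentials}, Int. Math. Res. Not. (2008), Art. ID rnn026.

\bibitem{Ka} T. Kato, \emph{On the Korteweg-de Vries equation}, Manuscripta Math.
{\bf 28} (1979), 89--99.

\bibitem{KT} H. Koch and D. Tataru, \emph{Multisolitons for the cubic NLS in 1-d and
their stability}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 139} (2024), 155--270.

\bibitem{LW} S. Le Coz and Z. Wang, \emph{Stability of the multi-solitons of the modified
Korteweg-de Vries equation}, Nonlinearity {\bf 34} (2021), 7109--7143;
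{\tt arXiv:2010.00814}.

\bibitem{MS} J.H. Maddocks and R.L. Sachs, \emph{On the stability of KdV multi-solitons},
Comm. Pure Appl. Math. {\bf 46} (1993), 867--901.

\bibitem{MMT} Y. Martel, F. Merle, and T.-P. Tsai, \emph{Stability and asymptotic
stability in the energy space of the sum of $N$ solitons for subcritical gKdV equations},
Comm. Math. Phys. {\bf 231} (2002), 347--373.

\bibitem{Mi} T. Mizumachi, \emph{Asymptotic stability of $N$-solitons of the FPU
lattices}, {\tt arXiv:0906.1320}.

\bibitem{MP} T. Mizumachi and R.L. Pego, \emph{Asymptotic stability of Toda lattice
solitons}, Nonlinearity {\bf 21} (2008), 2099--2111.

\bibitem{Wa} M. Wadati, \emph{The modified Korteweg-de Vries equation}, J. Phys. Soc.
Japan {\bf 34} (1973), 1289--1296.

\end{thebibliography}
\end{document}
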